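# The Lusztig–Vogan correspondence for real reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equivariant K-theory of the nilpotent cone of a real reductive group has a basis of tempered representations, and bases indexed by vector bundles on nilpotent orbits. For every real reductive group we partition both index sets into explicit finite packets and prove that the change of basis is block triangular. Each block reduces to a unitarily small block of a Levi subgroup. We also prove that a triangular Lusztig–Vogan bijection exists if and only if the group has one conjugacy class of Cartan subgroups. For complex groups of any type, these results reduce Bezrukavnikov's bijection to finitely many cases.

## 1. Introduction

### The problem

Let $G$ be a connected complex reductive group with real form $G_{\mathbb R}$ and Cartan involution $\theta$. Put $K=G^\theta$, which may be disconnected, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $\mathcal N\subset\mathfrak p$ be the nilpotent cone, and let $\mathbf K$ be the Grothendieck group of $K$-equivariant coherent sheaves on $\mathcal N$. It has two kinds of bases [V00, V07, AV].

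* For $V\in\widehat K$ there is a unique irreducible tempered representation with real infinitesimal character and lowest $K$-type $V$. Let $I(V)\in\mathbf K$ be the class of its associated graded module. These classes form a basis. The *height* of $V$ is the length of this infinitesimal character.
* Let $\Omega$ be the set of pairs $x=(O,\tau)$, where $O\subset\mathcal N$ is an orbit and $\tau$ is an irreducible equivariant vector bundle on $O$. Equivalently, $\tau$ is an irreducible representation of the centralizer $H\subset K$ of a normal $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in O$. For each $x$ choose a class on $\overline O$ that restricts to $\tau$. These classes form a basis, which we call *adapted*.

Passing from the first basis to the second is how associated cycles of representations are computed. A *Lusztig–Vogan bijection* is a bijection $x\mapsto V(x)$ from $\Omega$ to $\widehat K$ such that some adapted basis satisfies
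$$c_x=\pm I(V(x))+\text{terms of smaller height}.\tag{1}$$
It is unique if it exists. Indeed, given a second one, $c_x$ occurs in the expansion of $c'_x$. So $V'(x)$ equals $V(x)$ or has greater height, and the same holds with the roles reversed.

### Previous results

Bezrukavnikov [B] constructed the bijection for complex groups, proving a conjecture of Lusztig and Vogan. It is known explicitly for $GL_n(\mathbb C)$ [A04, R], and for particular bundles in other types, for example in [W].

Achar's staggered sheaves apply even when orbit dimensions have mixed parity. Answering a question of Vogan, he proved that they form a quasi-hereditary category, and he worked out the cone of $SL_2(\mathbb R)$ [A08]. The order used there is the closure order, and no comparison with the tempered basis is made.

For real groups, Adams and Vogan [AV] give an algorithm for spanning sets of the support filtration of $\mathbf K$. Cook [C] proved that the bijection exists for $GL_2(\mathbb H)$ and $GL_3(\mathbb H)$ and explained its failure for $SL_2(\mathbb R)$. He asked which other real groups admit it, and what causes the failure.

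### New results

Fix a nondegenerate $G$- and $\theta$-invariant form on $\mathfrak g$ that is rational and positive definite on cocharacters. It identifies $\mathfrak p^*$ with $\mathfrak p$, and weights with elements of Cartan subalgebras. Let $T\subset K$ be a maximal torus, $E=X^*(T)\otimes\mathbb R$, and $W=N_K(T)/Z_K(T)$.

For a compact convex set $A$ and a representation $U$, put
$$d_A(\xi)=\xi-(\text{the point of $A$ nearest to }\xi),\qquad \Sigma(U)=\sum_{\gamma}[0,\gamma].$$
The sum is over the weights of $U$, with multiplicity. Thus $\Sigma(U)$ is the convex hull of the weights of $\bigwedge U$. If $\mu$ is an extremal weight of $V$ and $\xi$ is an extremal weight of $\tau$, define
$$\lambda_u(V)=d_{\Sigma(\mathfrak p)}(\mu),\qquad \lambda_u(O,\tau)=d_{\Sigma(T_e^*O)}(\xi).$$
The second is computed for a maximal torus of $H$. Both are well-defined conjugacy classes in $\mathfrak k$, which we view in $E/W$. The first is the invariant of Salamanca-Riba and Vogan [SV], who call $V$ *unitarily small* if $\lambda_u(V)$ is central in $\mathfrak g$.

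The fibres of both maps are finite, and we call them *packets*. Write $\nu'\preceq\nu$ if $|\nu'|<|\nu|$ or $\nu'=\nu$ in $E/W$.

**Theorem A.** *For every $G_{\mathbb R}$ there is an adapted basis $(b_x)$ such that, for all $\nu$,*
$$\operatorname{span}_{\mathbb Z}\{b_x:\lambda_u(x)\preceq\nu\}=\operatorname{span}_{\mathbb Z}\{I(V):\lambda_u(V)\preceq\nu\}.$$
*Thus the two packets indexed by $\nu$ have the same size. The change of basis is block triangular, with diagonal blocks invertible over $\mathbb Z$.*

For rational $\nu\ne0$, let $L$ be its centralizer in $G$ and $K_L=K\cap L$. Write $U_+,U_0,U_-$ for the parts of $U$ of positive, zero and negative $\nu$-degree, and $U^{\rm top}$ for the part of highest degree. For $V$ and $x=(O,\tau)$ in the packets $\nu$, put
$$V_L=V^{\rm top}\otimes(\det\mathfrak p_+)^{-1},\qquad x_L=\big(K_Le,\ \tau^{\rm top}\otimes\det((T_e^*O)_+)^{-1}\big).$$
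Here the triple and $\xi$ are chosen so that $d_{\Sigma(T_e^*O)}(\xi)$ is $\nu$ itself.

**Theorem B.** *These maps are bijections from the packets $\nu$ of $G$ to the packets $\nu$ of $L$. The adapted bases can be chosen so that the corresponding diagonal blocks agree up to the signs of the rows.*

**Theorem C.** *A Lusztig–Vogan bijection exists if and only if $G_{\mathbb R}$ has one conjugacy class of Cartan subgroups. This means that each simple factor of $\mathfrak g_{\mathbb R}$ is compact, complex, $\mathfrak{sl}_n(\mathbb H)$, $\mathfrak{so}(2n+1,1)$ or $\mathfrak e_{6(-26)}$. For all other groups (1) is impossible, even if ties in height are broken arbitrarily.*

**Corollary D.** *When the bijection exists, in particular for complex groups, we have $\lambda_u(V(x))=\lambda_u(x)$ and $V(x)_L=V^L(x_L)$. Here $V^L$ is the bijection for $L$.*

Up to conjugation and twisting by characters of $L$, there are only finitely many pairs $(L,x_L)$. So a finite table and the formulas above determine the whole bijection.

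**Corollary E.** *Let $X$ be a Harish-Chandra module with infinitesimal character $\gamma$. Let $r$ be the distance from $\operatorname{Re}\gamma$ to the convex hull of the Weyl group orbit of $\rho$. Then every $(O,\tau)$ in the associated cycle of $X$ has $|\lambda_u(O,\tau)|\le r$. In particular, if $r=0$ then the weights of $\tau$ lie in $\Sigma(T_e^*O)$.*

**Examples.** For $SL_2(\mathbb R)$, the packet $0$ matches the $K$-types $-2,\dots,2$ with the four bundles on the open orbits and the trivial bundle at $0$.

For $F_{4(-20)}$, the two nonzero orbits have $H=SL_4$ and $H=G_2$, with $T_eO=1+4+6$ and $1+7+7$ respectively. In fundamental weight coordinates, the condition $\lambda_u=0$ reads $a+b+c\le3$, $a+2b+c\le4$ for the first orbit and $a+2b\le4$ for the second. Including the zero orbit, this gives $1+17+9=27$ pairs. Dong [D] counted $27$ unitarily small $K$-types.

Theorems A and B concern K-theory. The basis $(b_x)$ is not unique, and we do not compute the finitely many remaining blocks.

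The proof extends each bundle by repeatedly removing its outermost $K$-type. This borrows from the zonotope windows of [ŠV, HS] and is related to the Newton polytope conditions of [FRW]. The key point here is that, for the full zonotope $\Sigma(\mathfrak p)$, each correction can be supported on the boundary of the orbit.

## 2. Convexity and highest weights

Let $A^\eta$ be the face of $A$ on which $\langle\cdot,\eta\rangle$ is maximal.

**Lemma 1.**

(a) *We have $d_A(\xi)=\eta$ if and only if $\xi-\eta\in A^\eta$. The function $|d_A|$ is convex. If $\xi\in\eta+A$, then $d_A(\xi)=\eta$ or $|d_A(\xi)|<|\eta|$.*

(b) *If $|d_A(\xi)|\le|\eta|$, then $\langle\xi-\eta,\eta\rangle\le\max_A\langle\cdot,\eta\rangle$, with equality exactly when $d_A(\xi)=\eta$.*

(c) *If $A$ is stable under the reflection $s_\alpha$, then $\langle d_A(\xi),\alpha\rangle$ lies between $0$ and $\langle\xi,\alpha\rangle$.*

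*Proof.* Part (a) is standard. Write $\xi=a+d_A(\xi)$. Then (b) follows from Cauchy–Schwarz. For (c), the inequality $\langle s_\alpha a-a,d_A(\xi)\rangle\le0$ says that $\langle a,\alpha\rangle\langle d_A(\xi),\alpha\rangle\ge0$. ∎

Let $\rho_c$ be the half sum of the positive roots of $K$. Put
$$\Sigma=\Sigma(\mathfrak p),\qquad Z=\tfrac12\Sigma,\qquad Z_c=\tfrac12\Sigma(\mathfrak k)=\operatorname{conv}(W\rho_c),\qquad \Pi=Z+Z_c.$$
Let $V$ have highest weight $\mu$. In Carmona's form of Vogan's algorithm [SV], the infinitesimal character of $I(V)$ is $\lambda_a(V)=d_\Pi(\mu+2\rho_c)$.

If $A$ is $W$-stable and $\xi$ is dominant, then $d_A(\xi)$ is dominant by (c). So $d_{A+Z_c}(\xi+\rho_c)=d_A(\xi)$ by (a). This gives
$$\lambda_a(V)=d_Z(\mu+\rho_c),\qquad \lambda_u(V)=d_{\Sigma+Z_c}(\mu+\rho_c)=d_{2\Pi}(\mu+2\rho_c)=d_\Pi(\lambda_a(V)).\tag{2}$$
For the last equality, put $\lambda=\lambda_a(V)$ and $\nu=d_\Pi(\lambda)$. The zonotope $\Pi$ is stable under reflection in every root of $T$ in $\mathfrak g$. So (c) gives $\Pi^\lambda\subset\Pi^\nu$, and hence $\mu+2\rho_c-\nu\in2\Pi^\nu$.

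Let $H$ be a reductive subgroup of $K$, and let $\eta$ be a rational cocharacter of $H$ with centralizer $H^\eta$. Choose positive roots making $\eta$ dominant. Let $P\supset H^\eta$ be the parabolic subgroup with nonpositive $\eta$-degrees, and put
$$\operatorname{Ind}M=\sum_i(-1)^iH^i(H/P,M).$$
Take $H=K$. By Bott's theorem, each constituent of each cohomology group has a highest weight $\mu'$ with
$$\mu'+\rho_c\in W(\xi+\rho_c),\quad\text{and hence}\quad \mu'\in\operatorname{conv}(W\xi),\tag{3}$$
for some highest weight $\xi$ of $M$.

Now fix a representation $U$ of a general $H$, and let $\eta\ne0$. For $V\in\widehat H$, let $d(V)$ be the $H$-conjugacy class of $d_{\Sigma(U)}(\xi)$, where $\xi$ is an extremal weight. Let $t_\eta V$ be the part of $V\otimes(\det U_+)^{-1}$ of $\eta$-degree $|\eta|^2$.

**Lemma 2.** *If $|d(V)|\le|\eta|$, then $V\otimes(\det U_+)^{-1}$ has degrees at most $|\eta|^2$, and $t_\eta V\neq0$ exactly when $\eta\in d(V)$. The map $t_\eta$ is a bijection*
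$$\{V\in\widehat H:\eta\in d(V)\}\longrightarrow\{M\in\widehat{H^\eta}:\text{the weights of $M$ lie in }\eta+\Sigma(U_0)\},$$
*with inverse $M\mapsto\operatorname{Ind}(M\otimes\det U_+)$.*

*Proof.* The face $\Sigma(U)^\eta$ is the translate of $\Sigma(U_0)$ by the weight of $\det U_+$. So the first assertion is Lemma 1(b), applied to the extremal weights.

Let $M$ lie in the target, and put $M'=M\otimes\det U_+$. Every weight $\xi$ of $M'$ has $d_{\Sigma(U)}(\xi)=\eta$. By Lemma 1(c), the highest weights of $M'$ are dominant for $H^0$. Put $H'=H^0H^\eta$. By Borel–Weil–Bott, $M'$ has no higher cohomology on $H'/P$. Its space of sections $V'$ has top part $M'$, which meets every $H^0$-submodule. So $V'$ is irreducible for $H'$.

The group $H'$ is the stabilizer of the $H^0$-conjugacy class of $\eta$. So the translates of $V'$ under $H/H'$ have no common $H^0$-constituent. Hence $\operatorname{Ind}M'=\operatorname{Ind}_{H'}^HV'$ is irreducible, and $t_\eta\operatorname{Ind}M'=M$.

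Conversely, suppose $\eta\in d(V)$. By Lemma 1(b), any irreducible summand $M$ of $t_\eta V$ lies in the target. The module $M'$ is a $P$-quotient of $V$, so Frobenius reciprocity gives $V\cong\operatorname{Ind}M'$. ∎

This proves the bijections in Theorem B. For $K$-types, take $(H,U)=(K,\mathfrak p)$. For pairs, take $H$ to be the centralizer of the triple and $U=T_e^*O$. Since $d(\tau)$ is a single $H$-class, the triple with $\nu\in d(\tau)$ is unique up to $K_L$. For any triple in $\mathfrak l$, its centralizer in $K_L$ is $H^\nu$, and $U_0=T_e^*(K_Le)$. So Lemma 2 applies.

## 3. Extending bundles from orbits

Let $t\in\mathbb C^\times$ act on $\mathfrak p$ by $t^{-2}$, and let $q$ be the tautological character of $\mathbb C^\times$. For a closed $K$-stable $Y\subset\mathcal N$, let $\mathbf K_q(Y)$ be the Grothendieck group of $K\times\mathbb C^\times$-equivariant coherent sheaves on $Y$. Put $\mathbf K_q=\mathbf K_q(\mathcal N)$. Setting $q=1$ recovers the ungraded groups, by the localization sequence for $Y\times\mathbb C^\times\subset Y\times\mathbb C$. See [CG, Ch. 5] for the K-theory we use.

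Pushforward to $\mathfrak p$, followed by derived restriction to $0$, gives a map to the representation ring,
$$\kappa:\mathbf K_q(Y)\to R(K)[q^{\pm1}].$$
Write $\Lambda_{-1}(U)=\sum_j(-1)^j\bigwedge^jU$.

Let $O=Ke$ be open in $Y$. The stabilizer of $e$ has Levi factor $H\times\mathbb C^\times$, embedded by $(k,t)\mapsto(kt^h,t)$. For $z\in\mathbf K_q(Y)$, the self-intersection formula gives
$$\kappa(z)|_{H\times\mathbb C^\times}=z|_O\cdot\Lambda_{-1}(N^*),\tag{4}$$
where $N\cong\mathfrak p^f$ is the normal space to $O$ in $\mathfrak p$. The $q$-degrees of $N^*$ are positive, so $\Lambda_{-1}(N^*)$ is not a zero divisor.

Induction on the number of orbits, using the localization sequence, now shows that **$\kappa$ is injective**. Hence $\mathbf K_q(Y)\subset\mathbf K_q$. Moreover, any extensions to orbit closures of the bundles on orbits in $Y$ form a $\mathbb Z[q^{\pm1}]$-basis of $\mathbf K_q(Y)$.

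Define
$$\mathbf W_\nu=\{z\in\mathbf K_q:\text{every $K$-type in $\kappa(z)$ has }\lambda_u\preceq\nu\}.$$

Fix a rational $\eta\ne0$ with centralizer $L$. Let $i:\mathfrak p_0\to\mathfrak p$ be the inclusion, and put $Y^\eta=Y\cap\mathfrak p_0$. Restriction from $P$-equivariant to $K_L$-equivariant K-theory is an isomorphism, since $P$ is an extension of $K_L$ by a unipotent group. So pushforward along $K/P\times Y\to Y$ defines $\operatorname{Ind}$ for $K_L\times\mathbb C^\times$-equivariant classes on $Y$. It commutes with $\kappa$. Define three operators:

* $\Phi_\eta(z)$ is the part of $i^*z\otimes(\det\mathfrak p_+)^{-1}$ of $\eta$-degree $|\eta|^2$, where $i^*$ is derived restriction. It maps $\mathbf K_q(Y)$ to $\mathbf K_{q,L}(Y^\eta)$.
* $\Psi_\eta(y)=(-q^2)^{-\dim\mathfrak p_+}\operatorname{Ind}(i_*y)$. It maps $\mathbf K_{q,L}(Y^\eta)$ to $\mathbf K_q(Y)$.
* $\mathcal R_\eta(y)=\operatorname{Ind}(\mathrm{pr}^*y\otimes\det\mathfrak p_+)\in\mathbf K_q$, where $\mathrm{pr}:\mathcal N_L+\mathfrak p_-\to\mathcal N_L$ is the projection.

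The definitions and Koszul resolutions give
$$\begin{aligned}\kappa_L\Phi_\eta(z)&=t_\eta\kappa(z),\\ \kappa\Psi_\eta(y)&=(-q^2)^{-\dim\mathfrak p_+}\operatorname{Ind}\big(\kappa_L(y)\,\Lambda_{-1}(q^2\mathfrak p_+)\,\Lambda_{-1}(q^2\mathfrak p_-)\big),\\ \kappa\mathcal R_\eta(y)&=\operatorname{Ind}\big(\kappa_L(y)\,\det\mathfrak p_+\,\Lambda_{-1}(q^2\mathfrak p_-)\big).\end{aligned}\tag{5}$$
In particular,
$$\Psi_\eta(y)=\mathcal R_\eta\big(y\cdot\Lambda_{-1}(q^{-2}\mathfrak p_-)\big).\tag{6}$$
We use the same letters for these operators at $q=1$.

Let $\mathbf B_\eta\subset\mathbf K_{q,L}$ consist of those $y$ for which $\kappa_L(y)$ involves only the packet $\eta$ of $L$.

**Lemma 3.** *For $y\in\mathbf B_\eta$, both $\kappa\Psi_\eta(y)$ and $\kappa\mathcal R_\eta(y)$ equal $t_\eta^{-1}\kappa_L(y)$ plus terms with $|\lambda_u|<|\eta|$. In particular, $\Phi_\eta\Psi_\eta(y)=\Phi_\eta\mathcal R_\eta(y)=y$.*

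*Proof.* The modules induced in (5) have the form $M\otimes\bigwedge^a\mathfrak p_+\otimes\bigwedge^b\mathfrak p_-$, where $M$ has weights in $\eta+\Sigma(\mathfrak p_0)$. By Lemma 2, the term with $(a,b)=(\dim\mathfrak p_+,0)$ gives $t_\eta^{-1}M$. The weights $\xi$ of every other term lie in $\eta+(\Sigma\setminus\Sigma^\eta)$, so $|d_\Sigma(\xi)|<|\eta|$. Now apply (3) and the convexity of $|d_\Sigma|$. ∎

**Lemma 4.** *Let $O$ be open in $Y$, and let $z\in\mathbf K_q(Y)$. Suppose that $z|_O=\sum a_\tau\tau$ involves only bundles with $|\lambda_u(O,\tau)|\le|\eta|$. Then, for some integers $m_\tau$,*
$$\Phi_\eta(z)|_{O^\eta}=\sum_{\lambda_u(O,\tau)=\eta}\pm q^{m_\tau}a_\tau\cdot(O,\tau)_L.$$

*Proof.* Let $e\in O^\eta$, and choose its triple in $\mathfrak l$. The orbit $O'=K_Le$ has tangent space $(T_eO)_0$, so it is open in $Y^\eta$. Comparing (4) for $G$ and for $L$ gives
$$(i^*z)|_{O'}=z|_O\cdot\Lambda_{-1}\big((N^*)_+\oplus(N^*)_-\big).$$
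The term of highest $\eta$-degree in the last factor is $\pm\det(N^*)_+$. Up to a power of $q$, we have $\det\mathfrak p_+=\det(T_e^*O)_+\otimes\det(N^*)_+$. By the degree bound in Lemma 2, $\Phi_\eta(z)|_{O'}$ is therefore $\pm q^m\,t_\eta(z|_O)$, where $t_\eta$ is taken for $(H,T_e^*O)$. The rest of Lemma 2 gives the formula. ∎

**Proposition 5.** *Every $x=(O,\tau)$ has an extension $\tilde b_x\in\mathbf K_q(\overline O)\cap\mathbf W_{\lambda_u(x)}$. For any such choices, $\{\tilde b_x:\lambda_u(x)\preceq\nu\}$ is a basis of $\mathbf W_\nu$.*

*Proof.* Put $\nu=\lambda_u(x)$, and start with any extension $z\in\mathbf K_q(\overline O)$ of $\tau$. Suppose $z\notin\mathbf W_\nu$. Among the packets occurring in $\kappa(z)$, we can choose one of maximal length, $\eta$, with $\eta\not\preceq\nu$. Then $\eta\ne0$.

By Lemma 2, $y=\Phi_\eta(z)$ lies in $\mathbf B_\eta$. By Lemma 4 it vanishes on $O^\eta$, so it comes from $(\partial O)^\eta$. Therefore $\Psi_\eta(y)\in\mathbf K_q(\partial O)$, and $z-\Psi_\eta(y)$ is again an extension of $\tau$. By Lemma 3, this subtraction removes the packet $\eta$ from $\kappa(z)$ and otherwise changes only shorter packets. There are finitely many packets of bounded length, so the process stops at an element of $\mathbf W_\nu$.

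For the second assertion, let $z\in\mathbf W_\nu$. Subtract from it all terms $\tilde b_x$ of its expansion with $\lambda_u(x)\preceq\nu$. Suppose the remainder $z'\in\mathbf W_\nu$ is nonzero. Choose an orbit $O$ that is maximal among those in its expansion. Then choose $\tau$ in $z'|_O$ with $\eta=\lambda_u(O,\tau)$ of maximal length.

We have $\eta\not\preceq\nu$, so $t_\eta\kappa(z')=0$ by Lemma 2. Hence $\Phi_\eta(z')=0$. This contradicts Lemma 4, because $x\mapsto x_L$ is injective. ∎

## 4. Tempered representations

Write $\mathfrak u=\mathfrak g_+$, and let $\rho(\mathfrak u)\in E$ be the half sum of its weights. We use the following facts from Vogan's classification [V81, V07, KV, AV].

**(R1)** An element of $\mathbf K$ is determined by its $K$-character. With the usual sign, the Euler characteristic of cohomological induction from $\mathfrak l+\mathfrak u$ sends $Y$ to a virtual module with $K$-character $\operatorname{Ind}(Y\otimes\det\mathfrak p_+\otimes S(\mathfrak p_+))$. So it induces $\mathcal R_\eta$.

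**(R2)** Let $M\in\widehat{K_L}$, and suppose that $\lambda=\lambda_a^L(M)+\rho(\mathfrak u)$ is strictly positive on the weights of $\mathfrak u$. Then $\mathcal R_\eta I_L(M)=I(V)$, where $V=\operatorname{Ind}(M\otimes\det\mathfrak p_+)$ and $\lambda_a(V)=\lambda$.

**(R3)** Every $I(V)$ equals $\mathcal R_\eta(Y)$, where $L$ is split modulo its centre and $Y$ is a minimal principal series of $L$. We allow $\eta=0$, with $\mathcal R_0$ the identity. Here $Y|_{K_L}$ is induced from a character $\delta$ of the centralizer $M_0\subset K_L$ of a Cartan subspace. A lowest $K_L$-type $M$ of $Y$ is fine, so $M|_{M_0}$ is a sum of Weyl conjugates of $\delta$. The element $\lambda_a^L(M)$ is central in $\mathfrak l$, and $\lambda_a^L(M)+\rho(\mathfrak u)$ represents $\lambda_a(V)$ and is weakly dominant for $\mathfrak u$.

We also use the theorem of Kostant and Rallis [KR]. The cone $\mathcal N_L$ is cut out by a regular sequence of homogeneous invariants, and $\mathbb C[\mathcal N_L]\cong\operatorname{Ind}_{M_0}^{K_L}1$.

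**Lemma 6.** *A positive multiple of $I(V)$ has a lift $z\in\mathbf K_q$ such that the highest weights $\mu'$ of all $K$-types in $\kappa(z)$ satisfy*
$$\mu'+\rho_c\in W\lambda_a(V)+Z.$$
*Consequently:*

(a) *$z\in\mathbf W_{\lambda_u(V)}$.*

(b) *For any rational $\eta\neq0$, we have $\Phi_\eta I(V)=0$ unless $\langle w\lambda_a(V),\eta\rangle\ge\langle\eta+\rho(\mathfrak u),\eta\rangle$ for some $w\in W$.*

*Proof.* Use the data of (R3). The sheaf $\mathcal O_{\mathcal N_L}\otimes M$ has the same $K_L$-character as $(\dim M)Y$. Its image under $\kappa_L$ is a polynomial in $q$ times $M$. Take $z=\mathcal R_\eta(\mathcal O_{\mathcal N_L}\otimes M)$.

By (2), a highest weight $\mu_M$ of $M$ satisfies $\mu_M+\rho_c^L\in\lambda_a^L(M)+\frac12\Sigma(\mathfrak p_0)$. The weights of $\det\mathfrak p_+\otimes\bigwedge\mathfrak p_-$ lie in $\rho(\mathfrak p_+)+\frac12\Sigma(\mathfrak p_+\oplus\mathfrak p_-)$. A highest weight $\xi$ of their tensor product is the sum of some $\mu_M$ and such a weight. So
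$$\xi+\rho_c\in\lambda_a^L(M)+\rho(\mathfrak u)+Z.$$
Now (3) and (5) give the first assertion.

Put $\nu=\lambda_u(V)$. By (2), $W\lambda_a(V)+Z\subset W\nu+\Sigma+Z_c$. So (a) follows from (2) and Lemma 1(a).

For (b), take $\eta$ dominant. The $\eta$-degrees in $\kappa(z)$ are at most $\max_w\langle w\lambda_a(V)+\rho(\mathfrak p_+)-\rho_c,\eta\rangle$. The operator $t_\eta$ extracts the degree $\langle\eta+2\rho(\mathfrak p_+),\eta\rangle$. Compare the two. ∎

**Proof of Theorem A.** Let $b_x$ be $\tilde b_x$ at $q=1$. Let $a$ and $a'$ be the numbers of pairs and of $K$-types with $\lambda_u\preceq\nu$. Proposition 5 and the injectivity of $\kappa$ give $a\le a'$.

The image of $\mathbf W_\nu$ in $\mathbf K$ is the span of the corresponding $b_x$, which is a direct summand of rank $a$. Let $\lambda_u(V)\preceq\nu$. By Lemma 6(a), this summand contains a multiple of $I(V)$, and hence $I(V)$ itself. These $I(V)$ span a direct summand of rank $a'$. So the two summands are equal. ∎

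**Proof of Theorem B.** The bijections were proved in §2. Since $\nu$ is central in $\mathfrak l$, it grades $\mathbf K_{q,L}$. The part of $\mathbf W^L_\nu$ of degree $|\nu|^2$ is $\mathbf B_\nu$. So we may take $\tilde b^L_{x_L}\in\mathbf B_\nu$. By Theorem A for $L$, the class $I_L(V_L)$ also has a lift in $\mathbf B_\nu$.

The weight $\lambda_a^L(V_L)+\rho(\mathfrak u)$ lies in $\nu+\Pi_L+\rho(\mathfrak u)$. The set $\Pi_L+\rho(\mathfrak u)$ is the convex hull of the conjugates of $\rho$ under the Weyl group of $(\mathfrak l,T)$, so it is positive on the weights of $\mathfrak u$. Thus (R2) applies, and with Lemma 3 it gives
$$\mathcal R_\nu I_L(V_L)=I(V),\qquad \Phi_\nu I(V)=I_L(V_L).\tag{7}$$

By Lemma 4, for a suitable sign and power of $q$, the element $y=\Phi_\nu\tilde b_x\mp q^m\tilde b^L_{x_L}$ of $\mathbf B_\nu$ comes from $(\partial O)^\nu$. Replace $\tilde b_x$ by $\tilde b_x-\Psi_\nu(y)$. Then $\Phi_\nu b_x=\pm b^L_{x_L}$. Now apply $\Phi_\nu$ to the tempered expansion of $b_x$. It kills the shorter packets, so (7) identifies the two blocks. ∎

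**Proof of Corollary E.** The module $X$ is an integer combination of standard modules with infinitesimal character $\gamma$. Set their continuous parameters to zero, which does not change their $K$-characters. This writes $[\operatorname{gr}X]$ in terms of classes $I(V)$ with infinitesimal character $\frac12(\gamma'+\theta\gamma')$. Here $\gamma'$ is a conjugate of $\operatorname{Re}\gamma$ in a $\theta$-stable Cartan subalgebra.

The distance to the convex hull of the Weyl orbit of $\rho$ is convex and $\theta$-invariant, and $\Pi$ is the orthogonal projection of that hull to $E$. So $|\lambda_u(V)|\le r$ by (2). Theorem A finishes the proof. ∎

## 5. One conjugacy class of Cartan subgroups

This hypothesis is equivalent to the absence of noncompact imaginary roots for the fundamental Cartan subalgebra [Kn, Ch. VI]. We adapt the method of [B].

All orbits in $\mathcal N$ have even dimension [CM, Ch. 9]. This is clear for compact and complex factors. For $\mathfrak{sl}_n(\mathbb H)$ the dimensions are twice those in $\mathfrak{sl}_n(\mathbb C)$. They are $0,2n$ for $\mathfrak{so}(2n+1,1)$ and $0,16,24$ for $\mathfrak e_{6(-26)}$.

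In the adjoint real group, the maximally split Cartan subgroup meets every component. It is also fundamental, so $\theta$ permutes a basis of its character lattice, and it is connected. Hence $K=K^0(K\cap Z(G))$. Decomposing by central characters, we may argue as if $K$ were connected.

Let $\mathsf R$ be the roots of $K$, and let $\mathsf S$ be the nonzero weights of $\mathfrak p$. The latter come from complex roots. So they have multiplicity one and form a $W$-stable subset of $\mathsf R$. Let $n$ and $m$ be the sizes of $\mathsf S^+$ and $\mathsf R^+\setminus\mathsf S$, and let $\rho_n$ and $\rho_m$ be their half sums. For a simple root $\alpha$, the number $\langle\rho_m,\alpha^\vee\rangle$ is $0$ if $\alpha\in\mathsf S$ and $1$ otherwise.

Let $B\subset K$ be the negative Borel subgroup, and let $\mathfrak n\subset\mathfrak p$ be the sum of the negative weight spaces. Consider $\pi:\widetilde{\mathcal N}=K\times^B\mathfrak n\to\mathcal N$, where $\mathcal N$ has its complete intersection structure. In $D=D^b\mathrm{Coh}^K(\mathcal N)$, put
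$$A(\lambda)=R\pi_*\mathcal O(\lambda-\rho_m)\qquad(\lambda\in\rho_m+X^*(T)).$$
For dominant $\mu$ and $\lambda=\mu+\rho_m$, put
$$\nabla_\mu=A(\lambda)[n],\qquad \Delta_\mu=A(w_0\lambda)[n+m].$$
By (2), $\lambda_a(V_\mu)=d_Z(\lambda+\rho_n)=\lambda$. The group $L$ in (R3) is now a torus, so $[A(\lambda)]=I(V_\mu)$.

The variety $\widetilde{\mathcal N}$ has dimension $2n+m$ and canonical bundle $\mathcal O(-2\rho_m)$. So Grothendieck duality sends $\nabla_\mu$ to $\Delta_{-w_0\mu}$. Below, $\le$ is the dominance order.

**Step 1: reflections.** Let $\alpha$ be simple, $s=s_\alpha$, and $k=\langle\lambda,\alpha^\vee\rangle\ge0$.

If $\alpha\notin\mathsf S$, then $\mathfrak n$ is stable under the minimal parabolic $P_\alpha$. Bott's theorem for $P_\alpha/B$ gives $A(s\lambda)\cong A(\lambda)[-1]$, and both vanish if $k=0$.

If $\alpha\in\mathsf S$, then $\mathfrak n\cap s\mathfrak n$ is a $P_\alpha$-stable hyperplane in $\mathfrak n$. Define $Q(\lambda)$ like $A(\lambda)$, using this hyperplane. There are triangles
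$$A(\lambda)\to A(\lambda-\alpha)\to Q(\lambda-\alpha),\qquad A(s\lambda+\alpha)\to A(s\lambda)\to Q(s\lambda).$$
For $k\ge1$, Bott's theorem gives $Q(s\lambda)\cong Q(\lambda-\alpha)[-1]$. If $k=1$, both vanish and $A(s\lambda)\cong A(\lambda)$. If $k\ge2$, then $A(s\lambda)\cong A(\lambda)$ modulo $A(\lambda-\alpha)$ and $A(s\lambda+\alpha)$. These two weights lie strictly between $\lambda$ and $s\lambda$.

Induction on dominant $\lambda$ now gives two conclusions. Each $A(w\lambda)$ lies in the triangulated subcategory generated by the $\nabla_{\mu'}$ with $\mu'+\rho_m\le\lambda$. Also, $\Delta_\mu\cong\nabla_\mu$ modulo the $\nabla_{\mu'}$ with $\mu'<\mu$.

**Step 2: the $\nabla_\mu$ generate $D$.** A regular dominant cocharacter grades $\mathbb C[\mathfrak n]$ positively. In a $B$-equivariant vector bundle on $\mathfrak n$, a weight vector of lowest degree spans an equivariant line subbundle. So line bundles generate $D^b\mathrm{Coh}^K(\widetilde{\mathcal N})$.

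By induction on supports, it suffices to extend each $(O,\tau)$ to an object supported on $\overline O$ in the image of $R\pi_*$. Take $h$ antidominant, with associated parabolic $P_h\supset B$. The map $K\times^{P_h}\mathfrak p_{h\ge2}\to\overline O$ is an isomorphism over $O$. Extend $\tau$ to its source, pull back to $K\times^B\mathfrak p_{h\ge2}\subset\widetilde{\mathcal N}$, and apply $R\pi_*$.

**Step 3: morphisms.** We claim that
$$\operatorname{Hom}^\bullet(\nabla_{\mu'},\nabla_\mu)=0\ \text{ unless }\mu\le\mu',\qquad \operatorname{Hom}^{<0}(\nabla_\mu,\nabla_\mu)=0,\qquad\operatorname{End}\nabla_\mu=\mathbb C.\tag{8}$$
For the divisor $j$ of an invariant function there is a triangle $F[1]\to j^*j_*F\to F$. It shows that $j_*$ preserves the lowest nonzero Hom group between two objects. So it suffices to prove (8) after pushforward to $\mathfrak p$.

Let $\lambda=\mu+\rho_m$. The weights of $\mathbb C_\mu\otimes\mathbb C[\mathfrak n]$ lie in $\mu+\mathbb N\mathsf S^+$. By Bott's theorem, all $K$-types in the cohomology of $A(\lambda)$ are $\ge\mu$, and $V_\mu$ occurs once, in degree zero.

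Now grade by $\eta=\lambda$. The simple roots of $K_L$ lie in $\mathsf S$, hence so do all its roots. So $\mu$ is a character of $K_L$, and $\mathfrak p_0$ is the adjoint representation up to trivial summands. The Springer resolution is rational, so $A(\lambda)$ is the derived induction from $P$ of $\mathbb C_\mu\otimes\mathbb C[\mathcal N_L+\mathfrak p_-]$. Let $r$ be the number of invariants defining $\mathcal N_L$. Koszul resolutions exhibit $A(\lambda)$ as an iterated extension of the objects
$$\mathcal O_{\mathfrak p}\otimes\textstyle\bigwedge^k\mathbb C^r\otimes R\Gamma\big(K/P,\ \mathbb C_\mu\otimes\bigwedge^j\mathfrak p_-\big)[j+k].$$
For $j=0$ the cohomology is $V_\mu$.

For $j>0$, the weights $\xi$ being induced satisfy $\xi+\rho_c\in\lambda+(Z\setminus Z^\lambda)$, where $Z=\operatorname{conv}(W\rho_n)$. Such points lie in $\operatorname{conv}(W(\mu+\rho_c))$ and are shorter than $\mu+\rho_c$. So only $K$-types $<\mu$ occur. Comparing these two descriptions proves (8).

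**Step 4: perversity.** Duality, Step 1 and (8) give $\operatorname{Hom}^\bullet(\Delta_\mu,\nabla_{\mu'})=0$ unless $\mu\le\mu'$. So for any enumeration refining $\le$, the $\nabla_\mu$ form a generating quasi-exceptional set with dual set $(\Delta_\mu)$.

By [B, Propositions 1 and 2], there is a unique t-structure with $\Delta_\mu\in D^{\le0}$ and $\nabla_\mu\in D^{\ge0}$. Its simple objects are the images $S_\mu$ of the maps $H^0\Delta_\mu\to H^0\nabla_\mu$, and $S_\mu\cong\nabla_\mu$ modulo earlier objects. These images do not depend on the enumeration. Hence
$$[S_\mu]\in\pm I(V_\mu)+\sum_{\mu'<\mu}\mathbb Z\,I(V_{\mu'}).\tag{9}$$

The Bruhat stratum of $\widetilde{\mathcal N}\times_{\mathcal N}\widetilde{\mathcal N}$ indexed by $w$ has dimension
$$n+m+\ell(w)+\dim(\mathfrak n\cap w\mathfrak n)\le2n+2m.$$
So $\dim\pi^{-1}(e)\le n+m-\frac12\dim Ke$. Therefore $\Delta_\mu\in{}^pD^{\le0}$ for the self-dual perversity $p(O)=-\frac12\dim O$. By duality, $\nabla_\mu\in{}^pD^{\ge0}$.

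Our t-structure is thus the perverse coherent one. Its simple objects are the sheaves $IC(O,\tau)$ [AB], whose classes form an adapted basis up to sign. Since $\mu'<\mu$ implies $|\mu'+\rho_m|<|\mu+\rho_m|$, formula (9) gives (1). This proves the existence half of Theorem C. ∎

**Proof of Corollary D.** Let $(c_x)$ be the adapted basis just constructed. If $\mu'\le\mu$ and $\nu=\lambda_u(V_\mu)$, then $\mu'\in\Sigma+\operatorname{conv}(W\nu)$, so $\lambda_u(V_{\mu'})\preceq\nu$. Since $b_x$ occurs in $c_x$, Theorem A and (9) give $\lambda_u(x)\preceq\lambda_u(V(x))$. Corresponding packets have the same size, so equality holds by induction on $|\lambda_u|$.

Let $\nu=\lambda_u(x)\neq0$. By (7) and (9), $\Phi_\nu c_x$ is a combination of classes $I_L(M)$ with $M\le V(x)_L$. By Lemma 4, $c^L_{x_L}$ occurs in it. So $V^L(x_L)\le V(x)_L$. Both sides define bijections onto the same finite set, so they are equal. ∎

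## 6. All other groups

Suppose that $\beta$ is a noncompact imaginary root. Choose $\eta$ generic in $\beta^\perp\subset E$, with parabolic $\mathfrak l+\mathfrak u$. The roots of $L$ restrict to multiples of $\beta$, so the simple roots of $L$ form a single $\theta$-orbit. The derived algebra of $\mathfrak l_{\mathbb R}$ is therefore $\mathfrak{sl}_2(\mathbb R)$ or $\mathfrak{sl}_3(\mathbb R)$.

Let $\overline K$ be the image of $K_L$ in the adjoint group of $L$. Let $S\subset\mathbf K_L$ be spanned by the $I_L(M)$ of height zero on which $K\cap Z(L)$ acts trivially. In each of three cases we choose a class $y\in S$ and an orbit $O'$.

1. **$\overline K=SO_2$.** Then $S=\mathbb Zy$, where $y=[\mathcal O_{\mathcal N_L}]$. Let $O'$ be one of the two open orbits.
2. **$\overline K=O_2$.** Then $S$ is spanned by $\mathcal O_{\mathcal N_L}$ and $\mathcal O_{\mathcal N_L}\otimes\det$. Their difference $y$ is the class $1-\det$ on $O'=\{0\}$.
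3. **$\overline K=SO_3$.** Write $V_k$ for the representation of dimension $2k+1$. Then $S$ is spanned by the principal series $I_L(V_0)$ and $I_L(V_1)$. They contain $V_k$ with multiplicities $\frac14(2k+1+3(-1)^k)$ and $\frac14(2k+1-(-1)^k)$. So their difference $y$ has character $\sum(-1)^kV_k$. This is the difference of the modules of sections of the two equivariant line bundles on the minimal orbit $O'$.

In cases 2 and 3, every element of $S$ that vanishes on the open orbit is a multiple of $y$. Fix a constituent $\tau'$ of $y|_{O'}$. In all three cases we conclude:

$(*)$ *No element of $S$ is a class on $\overline{O'}$ that restricts to $\pm\tau'$.*

Suppose that (1) holds for $G$, with ties broken in any way. Let $F_s$ be the span of the $I(V)$ of height at most $s$. Then each $F_s$ is spanned by a subset of the adapted basis $(c_x)$.

If $\mathfrak u=0$, then $y\in F_0$ forces $c_{(O',\tau')}\in F_0$. The $K\cap Z(L)$-invariant part of this class contradicts $(*)$.

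Now suppose $\mathfrak u\ne0$. For a large integer $N$, put
$$\chi=(\det\mathfrak u)^N,\qquad\nu=2N\rho(\mathfrak u),\qquad s=(2N+1)|\rho(\mathfrak u)|,\qquad z=\Psi_\nu(y\otimes\chi).$$
The centralizer of $\nu$ is $L$.

*First, $z\in F_s$.* Expand each $y\otimes\bigwedge^j\mathfrak p_-$ in the tempered basis of $L$. The terms $I_L(M)$ do not depend on $N$. They have $\lambda_a^L(M)=0$ for $j=0$, and $\langle\lambda_a^L(M),\rho(\mathfrak u)\rangle<0$ for $j>0$. For large $N$, (6) and (R2) show that the terms of $z$ have heights
$$|\lambda_a^L(M)+(2N+1)\rho(\mathfrak u)|\le s.$$

*Second, a single bundle has an extension in $F_s$.* Let $x=(O,\tau)$ be the pair with $x_L=(O',\tau'\otimes\chi)$. The class $z$ comes from the closure $Y$ of $K\cdot\operatorname{supp}y$, and $O$ is open in $Y$. In case 1 this holds because the two open orbits of $K_L$ are $G$-conjugate, so their $K$-saturations have equal dimension [KR].

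By Theorem A for $L$, the class $y\otimes\chi$ has a lift in $\mathbf B_\nu$ with the same support. Lemma 3, Proposition 5 and Lemma 4 then show that $\tau$ occurs in $z|_O$. So $c_x$ occurs in $z$, and therefore $c_x\in F_s$.

*Finally, apply $\Phi_\nu$.* Let $V$ have height at most $s$. By Lemma 6(b) and Cauchy–Schwarz, $\Phi_\nu I(V)=0$ unless $\lambda_a(V)=(2N+1)\rho(\mathfrak u)$ in $E/W$. In that case $\lambda_u(V)=\nu$. Then (7) and (R2) give $\Phi_\nu I(V)=I_L(V_L)$, with $\lambda_a^L(V_L)=\nu$. Hence $\Phi_\nu(c_x)\otimes\chi^{-1}$ is a combination of tempered classes of height zero.

This class comes from $\overline O{}^{\,\nu}$. By Lemma 4, it restricts to $\pm\tau'$ on $O'$ and to zero on the rest of $O^\nu$. We also have $(\partial O)^\nu\subset\partial O'$. In case 1 this follows from the equality of dimensions above, and in cases 2 and 3 it holds because the orbits in $\mathcal N_L$ form a chain. So the class comes from $\overline{O'}$, and its $K\cap Z(L)$-invariant part contradicts $(*)$. This completes the proof of Theorem C. ∎
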